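\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\EGa{\mathcal{E}_\gamma}
\def\dist{\operatorname{dist}}
\def\vem{\vspace{0.6em}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Optimal concentration of cones]{Optimal concentration of cones in the Alt-Phillips problem, uniformly in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Savin and Yu showed that, in a fixed dimension, minimizing cones of the Alt-Phillips problem approach symmetric solutions of the obstacle problem as the exponent $\gamma$ tends to $1$.

We prove that this holds for all homogeneous solutions, minimizing or not, and uniformly in the dimension. We find the optimal rate as a function of both $\gamma$ and the dimension, up to an absolute constant. The best dimension-free rate is $1/|\log|\gamma-1||$.
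\end{abstract}
\maketitle

\section{Introduction}

Let $\gamma\in(0,2)$ and $d\ge2$. The \textit{Alt-Phillips problem} \cite{P,AP} concerns the energy
\begin{equation}
\label{EqnAP}
\EGa(u):=\int\frac{|\nabla u|^2}{2}+u^\gamma\chi_{\{u>0\}}\,dx
\end{equation}
of non-negative functions on domains of $\R^d$. Blow-ups of minimizers at free boundary points are homogeneous of degree $\beta:=2/(2-\gamma)$, see \cite{W}.

In this paper, a \textit{cone} is a non-zero, non-negative, $\beta$-homogeneous function $u\in C^1(\R^d)$ such that
\begin{equation}
\label{EqnEL}
\Delta u=\gamma u^{\gamma-1}\quad\text{in }\{u>0\}.
\end{equation}
We assume neither minimality, nor stability, nor any regularity of the free boundary. Minimizing cones belong to this class by \cite{P,AP}.

For $\gamma=1$, the \textit{obstacle problem}, the cones are the half-space solutions and the non-negative quadratic forms with Laplacian $1$, see \cite{C}. For $\gamma<1$ close to $1$, Savin and Yu \cite{SY2} proved that the radial cone is minimizing if $d\ge3$, and they constructed an axially symmetric minimizing cone with a contact set of positive measure if $d\ge4$. Carducci and Tortone \cite{CT} found the exact range of minimality of the radial cone and described bifurcations from it for $\gamma>1$. Fern\'andez-Real \cite{F} proved that minimizing cones in $\R^3$ are flat for $\gamma\le2/3$.

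\vem

Our starting point is the concentration theorem of Savin and Yu \cite[Theorem 1.1]{SY1}. Set
\begin{equation*}
P_0(x):=\frac12[(x_1)_+]^2,\qquad P_k(x):=\frac1{2k}\sum_{j\le k}x_j^2\quad(1\le k\le d).
\end{equation*}
They proved that, given $\delta>0$, there is $\eta=\eta(\delta,d)>0$ such that each minimizing cone with $0<|\gamma-1|<\eta$ lies within $\delta$ of a rotation of some $P_k$ in $L^\infty(B_1)$. Their proof is by compactness, and it gives no information on $\eta(\delta,d)$.

We determine this dependence. For $\eta\in(0,1)$, define
\begin{equation*}
\omega_d(\eta):=\max\Big\{\frac1n\,\eta^{\frac{2}{n-3}}:\ n\in\mathbb N,\ 5\le n\le\max\{d,5\}\Big\}.
\end{equation*}
We always have $\omega_d(\eta)\le1/|\log\eta|$. For small $\eta$, up to absolute constants,
\begin{equation*}
\omega_d(\eta)\sim\begin{cases}
\eta&\text{if }d\le5,\\
d^{-1}\eta^{\frac2{d-3}}&\text{if }5\le d\le|\log\eta|,\\
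1/|\log\eta|&\text{if }d\ge|\log\eta|.
\end{cases}
\end{equation*}
The \textbf{main result} is the following.

\begin{thm}
\label{ThmMain}
There is an absolute constant $C$ with the following property. If $u$ is a cone in $\R^d$ with $\gamma\in(0,1)\cup(1,2)$, then, after a rotation,
$$
\|u-P_k\|_{L^\infty(B_1)}\le C\,\omega_d(|\gamma-1|)
$$
for some $k\in\{0,1,\dots,d\}$.
\end{thm}

This estimate is optimal in both parameters, even among minimizers.

\begin{thm}
\label{ThmSharp}
There is an absolute constant $c>0$ such that, for every $d\ge2$ and every $\gamma\in(1-c,1)$, some minimizing cone $u$ in $\R^d$ satisfies
$$
\|u-P\|_{L^\infty(B_1)}\ge c\,\omega_d(1-\gamma)
$$
for all rotations $P$ of $P_0,\dots,P_d$.
\end{thm}

\begin{rem}
In particular, the theorem of \cite{SY1} holds with $\eta=e^{-C/\delta}$ in all dimensions at once. For small $\delta$ it fails with $\eta=e^{-c/\delta}$ in high dimensions.

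The examples in Theorem \ref{ThmSharp} have $\gamma<1$. We do not claim that $\omega_d$ is optimal if one considers only $\gamma>1$.
\end{rem}

\begin{rem}
For fixed $d$, the contact set of the cone in \cite{SY2} has aperture of order $(1-\gamma)^{1/(d-3)}$. This accounts for the exponent in $\omega_d$. Our examples are of the same type, but we need them for $d$ as large as $c|\log(1-\gamma)|$. We therefore give a separate construction, and we derive minimality from Hardy's inequality rather than from a foliation.
\end{rem}

Theorem \ref{ThmMain} rests on an identity in which the dimension does not appear. Write $u=c_\gamma v^\beta$, where $c_\gamma^{2-\gamma}=(2-\gamma)^2/2$, and let $\mu$ be the standard Gaussian measure on $\R^d$.

\begin{lem}
\label{LemIdentity}
If $u$ is a cone and $w:=v^2$, then for each $i$,
$$
\int|\nabla\partial_iw|^2-(\partial_iw)^2\,d\mu=2(\beta-2)\int(\partial_iv)^2(2w-\Delta w)\,d\mu.
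$$
\end{lem}

By the Gaussian Poincar\'e inequality, the left-hand side is non-negative up to the square of the mean of $\partial_iw$. After division by $\beta-2$, this constrains the quadratic part of $w$ in each direction separately. We combine it with an idea from \cite{SY1}: $\Delta w$ is orthogonal to harmonic quadratic polynomials, and the contact set enters this relation with a useful sign.

\vem

The paper is \textbf{organized as follows}. Section \ref{SecPrelim} contains preliminaries. In Section \ref{SecIdentity} we prove Lemma \ref{LemIdentity} and draw its first consequences. Theorem \ref{ThmMain} is proved in Section \ref{SecConcentration}, and Theorem \ref{ThmSharp} in Section \ref{SecSharp}.

\section{Preliminaries}
\label{SecPrelim}

Unless stated otherwise, $C$, $c$ and the constants in $O(\cdot)$ are absolute, and they may change from line to line. We use the parameters
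$$
s:=\beta-1,\qquad t:=\beta-2,\qquad \eps:=|t|=\frac{2|\gamma-1|}{2-\gamma},\qquad L:=|\log\eps|.
$$

\subsection{The transformed solution}

Let $u=c_\gamma v^\beta$ be a cone. Put $\Omega:=\{u>0\}$ and $Z:=\{u=0\}$. We set $\nabla v:=0$ on $Z$, and $f:=|\nabla v|^2$. The function $v$ is $1$-homogeneous, and \eqref{EqnEL} becomes
\begin{equation}
\label{EqnV}
v\Delta v=s(1-f)\quad\text{in }\Omega.
\end{equation}

We need a gradient bound of Modica type \cite{M}. For classical solutions with $\gamma<1$ it can be found in \cite{F}. We give a proof that covers our class of cones.

\begin{lem}
\label{LemModica}
Every cone satisfies $f\le1$.
\end{lem}

\begin{proof}
Let $g:=f-1$, $h:=v/|x|$ and $\mathcal L:=\Delta+2sv^{-1}\nabla v\cdot\nabla$. Differentiating \eqref{EqnV} gives $\mathcal Lg=2|D^2v|^2+2sfg/v^2$.

Suppose that $g>0$ somewhere, and let $\delta>0$. Since $u\in C^1$, the $0$-homogeneous function $F:=g\,(h/(h+\delta))^{2s}$ tends to $0$ on $\partial\Omega\cap\partial B_1$. Hence it has a positive maximum at a point of $\Omega\cap\partial B_1$. At this point, put
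$$
\alpha:=\frac{2s\delta}{h+\delta},\qquad\alpha':=2s-\alpha=\frac{\alpha h}{\delta}.
$$
There we have $f=h^2+|\nabla h|^2$ and $h\Delta h=-sg-(d-1)h^2$. As $D^2v\,x=0$, the condition $\nabla F=0$ reads $2hD^2v\nabla h=-\alpha g\nabla h$. The condition $h^2\mathcal L\log F\le0$ then reads
$$
0\ge\frac{2h^2|D^2v|^2}{g}-\alpha sg+(2s-\alpha(d-1))h^2+\alpha'\Big(1+\alpha-\frac{\alpha}{2s}\Big)|\nabla h|^2.
$$
If $\nabla h\ne0$, then $2h|D^2v|\ge\alpha g$, and the first two terms add up to at least $-\alpha\alpha'f/2$. If $\nabla h=0$, they add up to at least $-\alpha sh^2$. In both cases,
$$
0\ge(2s-\alpha(d-1+s))h^2+\min\{1,s\}\frac{\alpha h}{\delta}|\nabla h|^2.
$$
This is impossible for small $\delta$. Indeed, $\alpha\le4s\delta$ if $h\ge1/2$, while $|\nabla h|^2>3/4$ if $h<1/2$.
\end{proof}

In particular, $v\le|x|$ and $u\le2$ in $B_1$. Theorem \ref{ThmMain} is therefore trivial unless $\gamma$ is close to $1$. \textit{From now on, $\eps>0$ is smaller than a suitable absolute constant.} Then $\omega_d(\eps)\sim\omega_d(|\gamma-1|)$.

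The \textit{transformed solution} $w:=v^2$ is $2$-homogeneous, and it satisfies
\begin{equation}
\label{EqnW}
\Delta w=2s\chi_\Omega-2tf,\qquad|\Delta w-2\chi_\Omega|\le2\eps\qquad\text{in }\R^d.
\end{equation}
To see that $\partial\Omega$ carries no mass, multiply a test function by a cutoff that rises from $0$ to $1$ on $\{\delta<v<2\delta\}$. Since $|\nabla w|\le2v$, the extra term is controlled by the local measure of this set, which tends to $0$ with $\delta$. Thus $w\in W^{2,q}_{loc}$ for all $q<\infty$, and $\nabla w$ and $D^2w$ vanish a.e.\ on $Z$.

We also have
\begin{equation}
\label{EqnUW}
|u-w/2|\le C\eps\quad\text{in }B_1.
\end{equation}
Let $\dist(w)$ be the distance in $L^\infty(B_1)$ from $w$ to the rotations of $2P_0,\dots,2P_d$. Our task is to show that $\dist(w)\le C\omega_d(\eps)$.

For $\gamma>1$, the same cutoff argument shows that a cone is a weak solution in $\R^d$. It is then minimizing, since $\EGa$ is convex. So the following known result applies to all cones.

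\begin{prop}[{\cite{B,WY}; see \cite[Proposition 2.2]{SY1}}]
\label{PropConvex}
For a minimizing cone with $\gamma\in(1,2)$, either $w=2P_0$ after a rotation, or $Z$ has measure zero.
\end{prop}

\subsection{The Gaussian setting}

Until the end of Section \ref{SecConcentration}, integrals with no specified measure are taken with respect to $\mu$. We write $\|\cdot\|_q$ for the norm of $L^q(\mu)$, and $\|\cdot\|:=\|\cdot\|_2$. For matrices, $|\cdot|$ is the Hilbert-Schmidt norm and $\|\cdot\|_{op}$ the operator norm.

Let $N_i:=-\partial_{ii}+x_i\partial_i$ and $N:=\sum_iN_i$. The orthonormal Hermite polynomials satisfy $N_iH_\alpha=\alpha_iH_\alpha$, and we expand $w=\sum w_\alpha H_\alpha$. By hypercontractivity, polynomials $q$ of degree at most $2$ satisfy
\begin{equation}
\label{EqnHyper}
\|q\|_4\le C\|q\|_1
\end{equation}
for every Gaussian measure in every dimension, see \cite[Chapter 5]{J}.

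We use the notation
$$
p:=\mu(Z),\qquad\tau:=\int w,\qquad b:=\int\nabla w.
$$
Homogeneity of $w$ means that
\begin{equation}
\label{EqnN}
(N-2)w=-\Delta w.
\end{equation}
Hence $\tau=\frac12\int\Delta w=1-p+O(\eps)$ and $b=\int x\Delta w$. Since $\|\nabla w\|^2\le4\tau$, we have $\|w\|+\|\nabla w\|+\|Nw\|\le C$. Also, $\Delta w$ is orthogonal to $x_i^2-1$, that is,
\begin{equation}
\label{EqnOrth}
t\int f\,(x_i^2-1)=-s\int_Z(x_i^2-1).
\end{equation}
This is the Gaussian form of the relation used in \cite[Lemma 4.1]{SY1}.

Pointwise bounds will come from the heat semigroup. If $h$ is $2$-homogeneous with bounded Laplacian, then
\begin{equation}
\label{EqnHeat}
h(x)=\int h(x+z)\,d\mu(z)-\frac12\int_0^1\!\!\int\Delta h(x+\sqrt\sigma z)\,d\mu(z)\,d\sigma.
\end{equation}
By Cauchy-Schwarz, the first term is at most $e^{|x|^2/2}\|h\|$ in absolute value.

\subsection{The obstacle problem}

Let $w_0\ge0$ be a $2$-homogeneous solution of $\Delta w_0=2\chi_{\{w_0>0\}}$, and let $h:=w-w_0$. By \eqref{EqnW} and Kato's inequality,
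\begin{equation}
\label{EqnKato}
h\Delta h\ge-2\eps|h|,\qquad\Delta|h|\ge-2\eps.
\end{equation}
The second inequality gives $|h(x)|\le\int|h(x+z)|\,d\mu(z)+\eps$. Therefore
\begin{equation}
\label{EqnL2ToSup}
\|w-w_0\|_{L^\infty(B_1)}\le2\|w-w_0\|+\eps.
\end{equation}

\section{An integral identity}
\label{SecIdentity}

We prove Lemma \ref{LemIdentity} in the slightly longer form
\begin{equation}
\label{EqnKey}
E_i:=\sum_\alpha(|\alpha|-2)\alpha_iw_\alpha^2=2t\int fN_iw=2t\int(\partial_iv)^2Nw.
\end{equation}
Note that $E_i=\|\nabla\partial_iw\|^2-\|\partial_iw\|^2$. The proof does not use the smallness of $\eps$.

\begin{proof}[Proof of Lemma \ref{LemIdentity}]
By \eqref{EqnN}, $E_i=-\int\Delta w\,N_iw$. The function $N_iw$ has mean zero and vanishes a.e.\ on $Z$, so it is orthogonal to $\chi_\Omega$. Thus \eqref{EqnW} gives $E_i=2t\int fN_iw$.

Next, for $\delta>0$, consider the vector field
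$$
X:=\frac{|\nabla w|^2\partial_iw\,e_i-(\partial_iw)^2\nabla w}{4(w+\delta)}.
$$
Since $X\cdot\nabla w=0$, we find
$$
\operatorname{div}X-x\cdot X=\frac{(\partial_iw)^2Nw-|\nabla w|^2N_iw}{4(w+\delta)}.
$$
The left-hand side has mean zero. We let $\delta\to0$, using Lemma \ref{LemModica} and dominated convergence.
\end{proof}

The first consequence is a dichotomy for the density of the contact set.

\begin{lem}
\label{LemDichotomy}
We have $1-p\ge c$. Moreover, either $p\le C\eps$ or $p\ge c$.
\end{lem}

\begin{proof}
Since $\Delta w\ge0$, we have $\int wNw\le2\|w\|^2$. So the projection $q$ of $w$ onto polynomials of degree at most $2$ satisfies $\|q\|^2\ge\|w\|^2/3$. On the other hand, $\|q\|^2=\int_\Omega wq\le\|w\|\|q\|_4(1-p)^{1/4}$. With \eqref{EqnHyper}, this gives $1-p\ge c$.

By \eqref{EqnN}, the variance of $\Delta w$ equals $\sum_{\alpha\ne0}(|\alpha|-2)^2w_\alpha^2$, which is at most $2|b|^2+\sum_iE_i$. Thus \eqref{EqnW} and \eqref{EqnKey} give
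\begin{equation}
\label{EqnVariance}
p(1-p)\le|b|^2+t\int fNw+2\eps^2.
\end{equation}
From $b=\int x\Delta w$ and H\"older's inequality in the direction of $b$,
\begin{equation}
\label{EqnB}
|b|\le C(p^{3/4}+\eps).
\end{equation}
Hence $p\le C(p^{3/2}+\eps)$, and the dichotomy follows.
\end{proof}

In the rest of this section we assume that the contact set is small:
\begin{equation}
\label{EqnSmall}
p\le C\eps\ \text{ if }\gamma<1,\qquad p=0\ \text{ if }\gamma>1.
\end{equation}
Then $\tau=1+O(\eps)$. We decompose
$$
w=Q+\zeta,\qquad Q(x):=x\cdot Ax,\qquad A:=\frac12\int D^2w.
$$
Since $\operatorname{tr}A=\tau$, the form $Q$ is the sum of the Hermite components of $w$ of degrees $0$ and $2$. The remainder $\zeta$ is $2$-homogeneous, and $(2-N)\zeta=\Delta\zeta=\Delta w-2\tau$. Consequently,
\begin{equation}
\label{EqnZeta}
|\Delta\zeta|\le2\chi_Z+C\eps,\qquad\|\zeta\|+\|\nabla\zeta\|+\|N\zeta\|\le C(\eps+\sqrt p)\le C\sqrt\eps.
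\end{equation}
We choose coordinates in which $A$ is diagonal, with entries
$$
\lambda:=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_d.
$$
Note that $|A|^2\le\|\nabla w\|^2/4\le\tau$, so that $\tau/d\le\lambda\le2$.

\begin{lem}
\label{LemThree}
Assume \eqref{EqnSmall}, and let $I_i:=\int(\partial_iv)^2$ and $\kappa:=p/\eps$. Then
\begin{align}
I_1&\ge\lambda^2-C\eps-C|b|^2/\eps\ge\lambda^2-C\sqrt\eps,\label{EqnLower}\\
I_i&\le\lambda_i^2+\kappa\lambda_i+C\sqrt\eps\qquad\text{if }\lambda_i\ge0,\label{EqnUpper}\\
\kappa&\le C\Big(\int f-|A|^2\Big)_++C\sqrt\eps.\label{EqnKappa}
\end{align}
\end{lem}

\begin{proof}
We have $\int(\partial_iv)^2w=\|\partial_iw\|^2/4=\lambda_i^2+\|\partial_i\zeta\|^2/4$. With \eqref{EqnW} and \eqref{EqnZeta}, this gives
\begin{equation}
\label{EqnRHS}
\int(\partial_iv)^2Nw=2(\lambda_i^2-I_i)+O(\eps),\qquad\int fNw=2|A|^2-2\int f+O(\eps).
\end{equation}
If $t<0$, we use $E_1\ge-|b|^2$. If $t>0$, then $p=0$ and $|E_1|\le C\eps^2$ by \eqref{EqnZeta}. In both cases, \eqref{EqnLower} follows from \eqref{EqnKey} and \eqref{EqnB}.

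By \eqref{EqnOrth}, $\int f(x_i^2-1)\ge-\kappa$. Since $N_iw=2\lambda_i(x_i^2-1)+N_i\zeta$, we get $\int fN_iw\ge-2\kappa\lambda_i-C\sqrt\eps$ when $\lambda_i\ge0$. This proves \eqref{EqnUpper}.

Finally, \eqref{EqnKappa} is trivial if $t>0$. If $t<0$, it follows from \eqref{EqnVariance}, \eqref{EqnB} and \eqref{EqnRHS}.
\end{proof}

\section{Concentration around cones with symmetry}
\label{SecConcentration}

We first treat cones with a large contact set. We then estimate $\zeta$ and $A$ under assumption \eqref{EqnSmall}, and we conclude with the proof of Theorem \ref{ThmMain}.

\subsection{Cones with a large contact set}

\begin{prop}
\label{PropLarge}
In the case $p\ge c$ of Lemma \ref{LemDichotomy}, we have $\dist(w)\le C\eps$.
\end{prop}

\begin{proof}
\textit{Step 1: Reduction to one variable.}

Rotate so that $b$ is parallel to $e_1$, and let $N':=\sum_{i\ge2}N_i$. For $i\ge2$, the function $\partial_iw$ has mean zero. Write it as $\ell_i+r_i$, where $\ell_i$ is its linear Hermite component. Then $\|r_i\|^2\le E_i$. Since $\ell_i=-r_i$ on $Z$ and $\mu(Z)\ge c$, we also have $\|\ell_i\|^2\le C\int_Z\ell_i^2\le CE_i$. Therefore
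$$
\|N'w\|^2\le\sum_\alpha|\alpha|(|\alpha|-\alpha_1)w_\alpha^2\le C\sum_{i\ge2}E_i\le C\eps\|N'w\|,
$$
where the last step is \eqref{EqnKey}. Let $W(x_1)$ be the Gaussian average of $w$ in $x_2,\dots,x_d$. We conclude that
\begin{equation}
\label{EqnOneD}
\|N'w\|+\|w-W\|_{H^1(\mu)}\le C\eps.
\end{equation}

\textit{Step 2: The average is almost homogeneous.}

The function $m:=2w-x_1\partial_1w=\sum_{i\ge2}x_i\partial_iw$ belongs to $H^1(\mu)$ and vanishes on $Z$. By the Poincar\'e inequality, $\|m\|\le C\|\nabla m\|$. Applying $2-x_1\partial_1$ to \eqref{EqnN}, we find $Nm=2N'w+x_1\partial_1\Delta w$ in the sense of distributions. Testing with $m$ gives
$$
\|\nabla m\|^2=2\int mN'w-\int G\Delta w,\qquad G:=(1-x_1^2)m+x_1\partial_1m.
$$
The function $G$ has mean zero and vanishes a.e.\ on $Z$. By \eqref{EqnW}, the last integral is at most $2\eps\|G\|_1\le C\eps\|\nabla m\|$ in absolute value. Thus $\|m\|_{H^1(\mu)}\le C\eps$.

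Averaging in $x_2,\dots,x_d$ and using the Sobolev embedding on an interval, we get $|2W-x_1W'|\le C\eps$ on $[-5,5]$. We integrate $(W/x_1^2)'$ from $\pm1$. With $c_\pm:=W(\pm1)\in[0,C]$, this gives
\begin{equation}
\label{EqnCpm}
|W-c_\pm x_1^2|+|x_1||W'-2c_\pm x_1|\le C\eps\qquad\text{for }\pm x_1\in(0,5].
\end{equation}

\textit{Step 3: Conclusion.}

Fix a non-zero cutoff $\varphi(x_1)\ge0$ supported in $(1,2)$. By \eqref{EqnW} and \eqref{EqnN},
$$
O(\eps)=\int\varphi w(\Delta w-2)=\int2\varphi w^2-\nabla(\varphi w)\cdot\nabla w-2\varphi w.
$$
By \eqref{EqnOneD} and \eqref{EqnCpm}, we may replace $w$ by $c_+x_1^2$ on the right, with an error $O(\eps)$. This yields $c_+(c_+-1)=O(\eps)$. The same holds for $c_-$. Hence there is $w_0\in\{0,(x_1)_+^2,(x_1)_-^2,x_1^2\}$ such that $h:=w-w_0$ satisfies $\int_{\{|x_1|\le5\}}h^2\le C\eps^2$.

By \eqref{EqnKato} and homogeneity, $\|\nabla h\|^2\le2\|h\|^2+2\eps\|h\|$. An integration by parts then gives
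$$
25\int_{\{|x_1|>5\}}h^2\le\|x_1h\|^2\le2\|h\|^2+4\|\nabla h\|^2\le10\|h\|^2+8\eps\|h\|.
$$
It follows that $\|h\|\le C\eps$. Since $\tau\ge c$, we have $w_0\neq0$. Now apply \eqref{EqnL2ToSup}.
\end{proof}

\subsection{The remainder}

In this subsection and the next two, we assume \eqref{EqnSmall}. We write
$$
a:=\|\zeta\|_{L^\infty(B_1)},\qquad n:=\max\{d,5\}.
$$

\begin{lem}
\label{LemSup}
We have $a\le C/L$, and
$$
a\le C\Big(\eps+\sqrt p+2^np+\frac1np^{\frac2{n-1}}\Big).
$$
\end{lem}

\begin{proof}
For $|x|^2=L$, \eqref{EqnHeat} and \eqref{EqnZeta} give $|\zeta(x)|\le C$. The first bound follows by homogeneity.

For the second, we add dummy variables so that $d=n$, and we use \eqref{EqnHeat} with $|x|=1$. It gives
$$
|\zeta(x)|\le C(\eps+\sqrt p)+\int_0^1\mu\{z:\ x+\sqrt\sigma z\in Z\}\,d\sigma.
$$
Let $y:=\sigma^{-1/2}$. Since $Z$ is invariant under dilations, the integrand is at most
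$$
p\,\frac{\int_0^\infty r^{n-1}e^{-(r-y)^2/2}dr}{\int_0^\infty r^{n-1}e^{-r^2/2}dr}\le2p\Big(1+\frac{Cy}{\sqrt n}\Big)^{n-1}\le2^np+2\Big(\frac{\sigma_0}{\sigma}\Big)^{\frac{n-1}2},\qquad\sigma_0:=\frac Cnp^{\frac2{n-1}}.
$$
The first step is Minkowski's inequality, since a standard normal variable has $L^{n-1}$-norm at least $c\sqrt n$. We use this bound for $\sigma>\sigma_0$, and the bound $1$ for $\sigma\le\sigma_0$.
\end{proof}

\subsection{The quadratic part}

Let $\Pi_k$ be the projection onto the first $k$ coordinates, so that $2P_k=x\cdot\Pi_kx/k$. The next estimate is the main step of the proof.

\begin{prop}
\label{PropQuadratic}
There are absolute constants $K\ge1$ and $c_0\in(0,1/20)$ with the following property. Suppose that $\lambda\ge K/L$, and put
$$
\nu:=\lambda\min\{\eps^{c_0\lambda},\,da\}+\eps^{c_0}.
$$
Then $\|A-\Pi_k/k\|_{op}\le C\nu$ for some $k\ge1$. Moreover,
$$
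p\le C\eps\nu\ \text{ if }\lambda\le\tfrac1{10},\qquad|A-\Pi_k/k|^2\le C\nu\ \text{ if }\lambda>\tfrac1{10}.
$$
\end{prop}

\begin{proof}
We study the Laplace transform of $Q$. For $\theta\ge0$ such that all $1+2\theta\lambda_i$ are positive, let $\sigma_i:=(1+2\theta\lambda_i)^{-1}$ and
$$
M:=\int e^{-\theta Q}=\prod_i\sigma_i^{1/2},\quad\Lambda:=-\frac{M'}M=\sum_i\lambda_i\sigma_i,\quad D:=\sum_i\lambda_i(\lambda-\lambda_i)\sigma_i.
$$
Both $\Lambda$ and $D$ are non-increasing in $\theta$, and
\begin{equation}
\label{EqnLambda}
\Lambda=\sigma_1(\tau+2\theta D).
\end{equation}
If $\lambda_d<0$, then $\Lambda$ has a zero $\theta_*<1/(2|\lambda_d|)$. Otherwise we set $\theta_*:=\infty$. Define
$$
\theta_0:=\min\{\theta_*,\eps^{-1/20}\},\qquad\Theta:=\theta_0/4.
$$
Then $\lambda_i\ge-1/(2\theta_0)$ for all $i$. On $[0,\theta_0]$ we have $M\le1$ and $D\ge D(\theta_0)\ge-\tau/(2\theta_0)$. On $[0,\Theta]$ we have $\sigma_1\le\sigma_i\le4/3$ and $\Lambda\ge\frac34\tau\sigma_1\ge\frac23\sigma_1$. Therefore
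\begin{equation}
\label{EqnM}
e^{-\tau\theta}\le M(\theta)\le(1+2\theta\lambda)^{-\frac1{3\lambda}}\le(1+4\theta)^{-1/6}\qquad\text{on }[0,\Theta].
\end{equation}
In Steps 1--3, the constants $c$ do not depend on $K$ or $c_0$.

\vem

\textit{Step 1: We have $M(\Theta)\le\eps^c$.}

If $\theta_0=\eps^{-1/20}$, this follows from \eqref{EqnM}. Otherwise $\theta_0=\theta_*$. Under the Gaussian measure $\mu_*:=e^{-\theta_*Q}\mu/M(\theta_*)$, the polynomial $Q$ has mean zero. Its standard deviation is at least $\lambda\sigma_1(\theta_*)\ge c\eps^{1/20}$. By \eqref{EqnHyper} and the Paley-Zygmund inequality for the negative part of $Q$, the set $E:=\{Q\le-c\eps^{1/20}\}$ satisfies $\mu_*(E)\ge c$.

On the other hand, $w\ge0$ forces $\zeta\ge c\eps^{1/20}$ on $E$. So $\mu(E)\le C\eps^{9/10}$ by \eqref{EqnZeta}. The relative entropy of $\mu_*$ with respect to $\mu$ equals $-\log M(\theta_*)$. Jensen's inequality on $E$ and on its complement gives
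$$
\mu_*(E)\log\frac1{\mu(E)}\le\log2-\log M(\theta_*).
$$
Thus $M(\theta_*)\le\eps^c$. Since $M(\Theta)\le M(\theta_*)^{1/4}$, the claim follows. By \eqref{EqnM}, it implies $\Theta\ge cL\ge1$.

\vem

\textit{Step 2: With $T_i:=\int_0^\Theta M\sigma_i\,d\theta$, we have}
\begin{equation}
\label{EqnT}
I_i=\lambda_i^2T_i+O(\eps^c),\qquad\int f=\sum_i\lambda_i^2T_i+O(\eps^c).
\end{equation}

We start from
$$
f=fe^{-\Theta w}+\frac14|\nabla w|^2\int_0^\Theta e^{-\theta w}d\theta.
$$
For $\theta\le\Theta$, we have $\|e^{-\theta Q}\|_4\le1$ and $|e^{-\theta w}-e^{-\theta Q}|\le\theta|\zeta|(1+e^{-\theta Q})$. Hence $\|e^{-\theta w}-e^{-\theta Q}\|_{4/3}\le C\theta\sqrt\eps$. Moreover, $\frac14|\nabla w|^2$ is within $C\sqrt\eps$ of $|Ax|^2$ in $L^1(\mu)$, and $|Ax|^2$ is bounded in $L^4(\mu)$.

Since $\int x_i^2e^{-\theta Q}=M\sigma_i$, the second formula in \eqref{EqnT} holds with an error of at most $M(\Theta)+C\Theta^2\sqrt\eps$. The first is proved in the same way.

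As $\lambda\ge1/L$, it follows from \eqref{EqnLower} that
\begin{equation}
\label{EqnT1}
T_1\ge1-\eps^c.
\end{equation}

\textit{Step 3: Lower bounds for $\theta_0$.}

Let $M_0(\theta):=(1+2\theta\lambda)^{-\tau/(2\lambda)}$. By \eqref{EqnLambda}, $(\log(M/M_0))'=-2\theta\sigma_1D$. Since $D$ is non-increasing, $M/M_0$ attains its maximum over $[0,\Theta]$ at an endpoint. So either $M_0(\Theta)\le M(\Theta)$, or $M\le M_0$ on $[0,\Theta]$. In the second case,
$$
\tau T_1\le\int_0^\Theta\tau\sigma_1M_0\,d\theta=1-M_0(\Theta).
$$
By Step 1 and \eqref{EqnT1}, we have $M_0(\Theta)\le\eps^c$ in both cases. Thus $1+2\Theta\lambda\ge\eps^{-c\lambda}$, which is at least $2$ if $K$ is large. We obtain
\begin{equation}
\label{EqnTheta}
1/\theta_0\le\lambda\eps^{c\lambda}.
\end{equation}

Next, $w\ge0$ implies $\lambda_d\ge-a$. Suppose that $da\le1/8$ and $16\lambda da\,\theta\le1$. Since $\lambda d\ge\tau$, we then have $0<\sigma_i\le2$ for all $i$, and $\Lambda(\theta)\ge\tau\sigma_1-2da>0$. Hence $1/\theta_*\le16\lambda da$ whenever $da\le1/8$.

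We now fix $c_0$ much smaller than all the exponents $c$ found so far. Then
$$
1/\theta_0\le C\nu,
$$
and the errors in Lemma \ref{LemThree}, \eqref{EqnT} and \eqref{EqnT1} are at most $\lambda\nu^2$. Note also that $\nu/\lambda\le e^{-c_0K}+L\eps^{c_0}$, which is as small as we wish.

\vem

\textit{Step 4: We have}
\begin{equation}
\label{EqnStep4}
T_1\le1+C\nu,\qquad S:=\sum_i\lambda_i^2(\lambda-\lambda_i)\le C\lambda\nu,\qquad\big||A|^2-\lambda\big|\le C\nu.
\end{equation}

Let $\pi$ be the measure $2\theta\sigma_1M\,d\theta$ on $[0,\Theta]$, and let $|\pi|$ be its mass. Then
\begin{equation}
\label{EqnDiffT}
T_i-T_1=(\lambda-\lambda_i)\int\sigma_i\,d\pi.
\end{equation}
We multiply by $\lambda_i$ and sum over $i$. Since $\sum_i\lambda_iT_i=1-M(\Theta)\le1$, this gives
\begin{equation}
\label{EqnMain}
\int(D+1/\theta_0)\,d\pi+(\tau T_1-1)\le|\pi|/\theta_0.
\end{equation}
If $\lambda\le1/10$, then \eqref{EqnM} gives $M\le(1+\theta/5)^{-10/3}$, so $|\pi|\le C$. If $\lambda>1/10$, then $2\theta\sigma_1\le10$, so $|\pi|/\theta_0\le C\theta_0^{-1/6}\le C\eps^{c_0}$ by \eqref{EqnM} and \eqref{EqnTheta}. In both cases the right-hand side of \eqref{EqnMain} is at most $C\nu$.

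The integrand in \eqref{EqnMain} is non-negative and non-increasing, and $\pi([0,1])\ge c$. With \eqref{EqnT1}, we get $T_1\le1+C\nu$ and $-C\nu\le D(\theta_0)\le D(1)\le C\nu$. As $\lambda\theta_0\ge1$,
$$
C\nu\ge D(1)-D(\theta_0)=2(\theta_0-1)\sum_i\lambda_i^2(\lambda-\lambda_i)\sigma_i(1)\sigma_i(\theta_0)\ge cS/\lambda.
$$
Finally, $0\le D(0)-D(1)\le3S$ and $D(0)=\lambda\tau-|A|^2$. This proves \eqref{EqnStep4}.

\vem

\textit{Step 5: The eigenvalues.}

Let $k$ be the number of indices with $\lambda_i\ge\lambda/2$. By \eqref{EqnStep4},
\begin{equation}
\label{EqnThin}
k\lambda\le C,\qquad\sum_{i>k}\lambda_i^2\le2S/\lambda\le C\nu.
\end{equation}
We claim that
\begin{equation}
\label{EqnEigen}
\lambda_i(\lambda-\lambda_i)\le C\lambda\nu\qquad\text{whenever }\lambda_i\ge\nu.
\end{equation}

Suppose first that $\lambda>1/10$. Then Step 4 gives $S\le C\eps^{c}$ with $c$ independent of $c_0$, because both $|\pi|/\theta_0$ and $1/\theta_0$ obey such a bound. By our choice of $c_0$, we have $S\le C\nu^2$, and \eqref{EqnEigen} follows.

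Suppose next that $\lambda\le1/10$. Then $T_i-T_1$ is comparable to $\lambda-\lambda_i$ by \eqref{EqnDiffT}. From \eqref{EqnT} and \eqref{EqnStep4},
$$
\int f-|A|^2\le|A|^2(T_1-1)+CS+\lambda\nu^2\le C\lambda\nu.
$$
So $\kappa\le C\lambda\nu$ by \eqref{EqnKappa}, which gives the stated bound for $p$. Now \eqref{EqnUpper}, \eqref{EqnT} and \eqref{EqnT1} give $\lambda_i^2(T_i-T_1)\le C\lambda\nu(\lambda_i+\nu)$ for $\lambda_i\ge0$. This proves \eqref{EqnEigen}.

Since $\lambda_d\ge-C\nu$, we conclude that $|\lambda_i-\lambda|\le C\nu$ for $i\le k$, and $|\lambda_i|\le C\nu$ for $i>k$. By \eqref{EqnStep4} and \eqref{EqnThin},
$$
k\lambda^2=|A|^2+O(\nu)=\lambda+O(\nu).
$$
As $\nu/\lambda$ is small, this gives $k\lambda\ge1/2$ and $|\lambda-1/k|\le C\nu$. The bound in operator norm follows. If $\lambda>1/10$, then $k\le C$, and \eqref{EqnThin} gives the bound in Hilbert-Schmidt norm.
\end{proof}

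\subsection{Bounded dimensions}

The error $\eps^{c_0}$ in Proposition \ref{PropQuadratic} is smaller than $\omega_d(\eps)$ when $d$ is large. For the finitely many other dimensions, we need an estimate that is linear in the remainder.

\begin{prop}
\label{PropBounded}
For each $d$ there is $C_d$ such that $\dist(w)\le C_d\,\eps^{\frac2{n-3}}$.
\end{prop}

\begin{proof}
In this proof, the constants and the smallness of $\eps$ may depend on $d$. We use that, for non-negative $0$-homogeneous functions, the Gaussian integral is comparable to the Lebesgue integral over a fixed bounded neighborhood of the origin.

\vem

\textit{Step 1: Initial bounds.}

Since $\lambda\ge\tau/d$, Lemma \ref{LemSup} and Proposition \ref{PropQuadratic} give $k\ge1$ such that
$$
|A-\Pi_k/k|+\|w-2P_k\|_{L^\infty(B_1)}\le\eps^c.
$$
Write $x=(x',y)\in\R^k\times\R^{d-k}$. If $k=d$, the variable $y$ is absent below. As $\Delta(w-2P_k)$ is bounded, interpolation gives $|\nabla(w-2P_k)|\le\eps^c$ in $B_1$. So $|f-1/k|\le\eps^c$ outside a tube around $\{x'=0\}$ whose radius is a small power of $\eps$. Hence $\|f-1/k\|_1\le\eps^c$.

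We average \eqref{EqnOrth} over $i\le k$. Since $2P_k\le\eps^c|x|^2$ on $Z$, we get
\begin{equation}
\label{EqnPf}
p\le C\eps\|f-1/k\|_1.
\end{equation}
By \eqref{EqnW}, it follows that $\|\Delta\zeta\|_1\le\eps^{1+c}$. In particular $|b|\le C\eps$, and \eqref{EqnLower} becomes
\begin{equation}
\label{EqnLower2}
I_1\ge\lambda^2-C\eps.
\end{equation}
The function $\Delta\zeta$ is bounded, and $\zeta|_{\partial B_1}$ is orthogonal to the spherical harmonics of degree $2$. By elliptic estimates on the sphere, there are $q>1$ and $c'>0$ with
\begin{equation}
\label{EqnW2q}
\|\zeta\|_{W^{2,q}(B_2)}\le\eps^{1+c'}.
\end{equation}

Define
$$
\bar a:=\eps^{1+c'}\ \text{ if }k\le2,\qquad\bar a:=\eps+p^{\frac2{n-1}}\ \text{ if }k\ge3.
$$
Let $B'$ be the unit ball of $\R^k$, and let $\alpha(y):=\|\zeta(\cdot,y)\|_{L^\infty(B')}+\|\partial_1\zeta(\cdot,y)\|_{L^2(B')}$. Then
\begin{equation}
\label{EqnSlices}
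\int_{|y|\le1}\alpha(y)\,dy\le C\bar a.
\end{equation}
For $k\le2$, this follows from \eqref{EqnW2q} and the Sobolev embedding on each slice. For $k\ge3$, it follows from Lemma \ref{LemSup} and \eqref{EqnZeta}.

\vem

\textit{Step 2: Comparison with a non-negative form.}

Let $\tilde Q:=\sum_i(\lambda_i)_+x_i^2$ and $\ell_-:=(\lambda_d)_-$. Consider the concave increasing function
$$
\psi(z):=\int_{B'}\frac{z}{|x'|^2+z}\,dx'.
$$
For small $z$, it is comparable to $\sqrt z$, $z|\log z|$ or $z$, according as $k=1$, $k=2$ or $k\ge3$.

Fix $|y|\le1$, and put $z:=\alpha(y)+\ell_-$. On this slice, $|w-\tilde Q|\le z$ and $\tilde Q\ge c|x'|^2$. Hence
\begin{equation}
\label{EqnPointwise}
\Big|\partial_1v-\frac{\lambda x_1}{\tilde Q^{1/2}}\Big|\le\frac{Cz}{|x'|^2+z}+\frac{C|\partial_1\zeta|}{(|x'|^2+z)^{1/2}}.
\end{equation}
Indeed, where $|x'|^2\le Cz$ we only use that the left-hand side is bounded. Elsewhere we use $w\ge\tilde Q/2$ and $\partial_1v=(\lambda x_1+\partial_1\zeta/2)/\sqrt w$.

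The integral of the right-hand side over $B'$ is at most $C(\psi(z)+z)$. We integrate in $y$, using \eqref{EqnSlices} and Jensen's inequality. With \eqref{EqnLower2}, this gives
$$
\int x_1^2/\tilde Q\ge1-C\psi(\bar a+\ell_-)-C\eps.
$$
Now $\sum_{\lambda_i>0}\lambda_i\int x_i^2/\tilde Q=1$ and $\sum_{\lambda_i>0}\lambda_i\ge\tau$. Formula \eqref{EqnDiffT}, for $\tilde Q$ and $\Theta=\infty$, reads $\int(x_i^2-x_1^2)/\tilde Q=2(\lambda-\lambda_i)\int x_1^2x_i^2/\tilde Q^2$. Therefore
\begin{equation}
\label{EqnSum}
\sum_{\lambda_i>0}\lambda_i(\lambda-\lambda_i)\int\frac{x_1^2x_i^2}{\tilde Q^2}\le C\psi(\bar a+\ell_-)+C\eps.
\end{equation}

\textit{Step 3: We have $|A-\Pi_k/k|\le C(\bar a+\eps)$.}

Let $\ell:=\max_{i>k}|\lambda_i|$, with $\ell:=0$ if $k=d$. Suppose that $\ell\ge K'\bar a$ for a large constant $K'$. Since $w\ge0$, the negative part of $Q(0,y)/\ell$ has integral at most $C/K'$ over $\{|y|\le1\}$, by \eqref{EqnSlices}. By compactness of quadratic forms of unit norm, $\bar a+\ell_-\le\delta\ell$, where $\delta\to0$ as $K'\to\infty$. In particular, $\ell=\lambda_{k+1}$.

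The term $i=k+1$ in \eqref{EqnSum} is then at least
$$
c\,\ell\int_{B'}\frac{|x'|^2}{(|x'|^2+\ell)^2}\,dx'\ge c\,\psi(\ell).
$$
As $\psi(\delta\ell)\le C\sqrt\delta\,\psi(\ell)$, we get $\psi(\ell)\le C\eps$ once $K'$ is large.

Thus either $\ell\le K'\bar a$ or $\psi(\ell)\le C\eps$. In both cases $\ell\le C(\bar a+\eps)$. If $k\ge2$, then $\psi(\bar a)\le C(\bar a+\eps)$, so the right-hand side of \eqref{EqnSum} is at most $C(\bar a+\eps)$. The terms with $i\le k$ then give $\lambda-\lambda_i\le C(\bar a+\eps)$. The claim follows, since $\operatorname{tr}A=1+O(\eps)$.

\vem

\textit{Step 4: Conclusion.}

If $k\le2$, then $\|w-2P_k\|_{L^1(B_2)}\le C\eps$ by Step 3 and \eqref{EqnW2q}. The mean value inequality and \eqref{EqnKato} give $\dist(w)\le C\eps$.

If $k\ge3$, then $h:=w-2P_k$ satisfies $\|h\|_{L^\infty(B_1)}+\|\nabla h\|\le C\bar a$. Arguing as for \eqref{EqnPointwise}, we have
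$$
|f-1/k|\le C\bar a/|x'|^2+C|\nabla h|/|x'|\quad\text{in }B_1.
$$
Since $|x'|^{-2}$ is integrable, \eqref{EqnPf} gives $p\le C\eps\bar a$. Hence $\bar a\le\eps+C(\eps\bar a)^{\frac2{n-1}}$, and so $\bar a\le C\eps^{\frac2{n-3}}$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Proposition \ref{PropConvex}, Lemma \ref{LemDichotomy} and Proposition \ref{PropLarge}, we may assume \eqref{EqnSmall}.

We first show that $\dist(w)\le C/L$ in every dimension. If $\lambda\ge K/L$, then $\dist(w)\le a+C\nu\le C/L$ by Lemma \ref{LemSup} and Proposition \ref{PropQuadratic}. If $\lambda<K/L$, then both $w\le\lambda+a$ and $2P_d\le1/d\le\lambda/\tau$ are at most $C/L$ in $B_1$.

Fix a small absolute constant $c_1$. If $d\ge c_1L$, then $\omega_d(\eps)\ge c/L$, and we are done. Fix also an absolute $d_0\ge6$ with $2/(d_0-3)<c_0/20$. Proposition \ref{PropBounded} covers $d\le d_0$.

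It remains to treat $d_0<d<c_1L$. In this range,
$$
\omega:=\omega_d(\eps)=d^{-1}\eps^{\frac2{d-3}}\ge\eps^{c_0/20},\qquad\lambda\ge\tau/d\ge K/L,\qquad2^dp\le\sqrt\eps.
$$
If $\lambda>1/10$, then Proposition \ref{PropQuadratic} and \eqref{EqnZeta} give $\|w-2P_k\|\le C\eps^{c_0/20}$. We conclude by \eqref{EqnL2ToSup}.

Let $\lambda\le1/10$, and put $\lambda_*:=4/(c_0d)$. If $\lambda\le\lambda_*$, then $\lambda da\le Ca$. If $\lambda>\lambda_*$, then $\lambda\eps^{c_0\lambda}\le\lambda_*\eps^{4/d}\le C\omega$, because $\lambda\eps^{c_0\lambda}$ is decreasing for $\lambda\ge1/(c_0L)$. In both cases,
$$
\nu\le C(a+\omega),\qquad p\le C\eps(a+\omega).
$$
By Lemma \ref{LemSup}, the number $X:=d(a+\omega)$ satisfies
$$
X\le C\eps^{\frac2{d-3}}+C(\eps X)^{\frac2{d-1}}.
$$
Hence $X\le C\eps^{\frac2{d-3}}$, and $\dist(w)\le a+C\nu\le C\omega$.
\end{proof}

\section{Optimality of the rate}
\label{SecSharp}

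In this section $\gamma<1$, so that $s=1-\eps$. Integrals are taken with respect to Lebesgue measure. We write $x=(x',y)\in\R^{d-1}\times\R$ and $r:=|x'|$.

\begin{lem}
\label{LemExistence}
Let $6\le d\le L$. There is a cone, depending only on $r$ and $|y|$, whose contact set is $Z=\{r\le|y|\tan\rho\}$ with $c\,\eps^{\frac1{d-3}}\le\rho<\pi/2$. It satisfies
\begin{equation}
\label{EqnNondeg}
v\ge\sqrt{s/d}\,(r-|y|\tan\rho).
\end{equation}
\end{lem}

\begin{proof}
\textit{Step 1: The shooting problem.}

Let $\theta$ be the angle from the positive $y$-axis, and let $m:=d-2$. We look for $v=|x|h(\theta)$. Put
$$
X:=\partial_rv=h\sin\theta+h'\cos\theta,\qquad Y:=\partial_yv=h\cos\theta-h'\sin\theta,\qquad R:=h''+h.
$$
Then $X'=R\cos\theta$, $Y'=-R\sin\theta$ and $f'=2h'R$. Equation \eqref{EqnV} and its derivative read
\begin{equation}
\label{EqnODE}
h\Big(R+\frac{mX}{\sin\theta}\Big)=s(1-f),\qquad\big(h^{2s+1}R\sin^m\theta\big)'=m\,h^{2s}XY\sin^{m-2}\theta.
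\end{equation}
We impose $h(\rho)=0$ and $h'(\rho)=1$. With $h$ as the independent variable and $g:=(h')^2$, this problem becomes
$$
g(h)=1-2h^{-2s}\int_0^hz^{2s}\big(m\sqrt g\cot\theta+(d-1+s)z\big)dz,\qquad\theta(h)=\rho+\int_0^h\frac{dz}{\sqrt g}.
$$
The contraction principle gives a local solution, depending continuously on $\rho\in(0,\pi/2]$.

Let $\mathcal A$ be the set of $\rho\in(0,\pi/2)$ for which the solution extends to $(\rho,\pi/2]$ with $h>0$ and $Y<0$. Since $Y(\rho)=-\sin\rho$, this set is open and contains all $\rho$ close to $\pi/2$. For $\rho\in\mathcal A$, we have $X\ge h$ and $h'\ge h\cot\theta$. By \eqref{EqnODE}, $R\le0$. So $f$ and $X$ are non-increasing, while $Y$ is non-decreasing.

\vem

\textit{Step 2: For a small absolute $c_2$, the angle $\rho:=c_2\eps^{\frac1{d-3}}$ is not in $\mathcal A$.}

Suppose that it is. The constants below do not depend on $c_2$. The function $W:=h^2$ solves
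\begin{equation}
\label{EqnLinearODE}
W''+m\cot\theta\,W'+2dW=2(s+\eps f),\qquad W(\rho)=W'(\rho)=0.
\end{equation}
Let $W_0$ solve the same problem with right-hand side $2$. Differentiating $(W'-W_0')^2+2d(W-W_0)^2$, we see that $|W-W_0|+|W'-W_0'|\le C\eps$ on $[\rho,\pi/2]$.

The function $-\partial_y(|x|^2W_0)=:yG(\theta)$ is harmonic in $\{\rho<\theta<\pi/2\}$. This and the initial data give
$$
G(\rho)=0,\qquad G'(\theta)=\frac{2\sin^{m+1}\rho\cos\rho}{\sin^m\theta\cos^2\theta}.
$$
Thus $G\ge0$, and $G\ge c\rho^2/d$ for $\theta\ge2\rho$. Integrating in $y$ from the free boundary, for fixed $r$, we obtain $W_0\ge c/d$ on $[\pi/6,\pi/3]$. Since $6\le d\le L$, the error $C\eps$ is negligible compared with $\rho^2/d$. Therefore
$$
h^2\ge c/d,\qquad-hY\ge c\rho^2/d\qquad\text{on }[\pi/6,\pi/3].
$$
By \eqref{EqnODE}, it follows that $-R\ge C^{-d}\rho^2$ and $-f'\ge C^{-d}\rho^2$ on $[\pi/4,\pi/3]$.

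Extend $W$ by $0$ and $f$ by $1$ to $[0,\rho]$. The right-hand side of \eqref{EqnLinearODE} becomes $2(s+\eps f)-2\chi_{[0,\rho]}$. The function $q:=\sin^2\theta/(d-1)-\cos^2\theta$ solves the homogeneous equation, with $q'(\pi/2)=0$, and
$$
(d-1)\,q\sin^m\theta=-(\sin^{d-1}\theta\cos\theta)'.
$$
We multiply the equation by $(d-1)q\sin^m\theta$ and integrate by parts over $[0,\pi/2]$. The result is
$$
0\le\frac12W'(\pi/2)=\sin^{d-1}\rho\cos\rho+\eps\int_0^{\pi/2}f'\sin^{d-1}\theta\cos\theta\,d\theta\le\rho^{d-1}-C^{-d}\eps\rho^2.
$$
Hence $c_2^{d-3}\ge C^{-d}$, which is false for small $c_2$.

\vem

\textit{Step 3: Conclusion.}

Now let $\rho$ be the largest element of $(0,\pi/2)\setminus\mathcal A$. It is at least $c_2\eps^{\frac1{d-3}}$, and it is a limit of points of $\mathcal A$. Along $\mathcal A$, the function $h$ is increasing and $f\le1$. So the solution for $\rho$ also extends to $\pi/2$, with $h>0$, $Y\le0$ and $R\le0$. As $\rho\notin\mathcal A$ and $Y$ is non-decreasing, we must have $Y(\pi/2)=0$. That is, $h'(\pi/2)=0$.

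We extend $v$ by zero to $\{\theta\le\rho\}$ and reflect it evenly in $y$. Since $\beta>1$, the function $u=c_\gamma v^\beta$ is $C^1$, and so it is a cone. At $\theta=\pi/2$, \eqref{EqnODE} gives $mh^2\ge s(1-h^2)$. Thus $X\ge X(\pi/2)=h(\pi/2)\ge\sqrt{s/d}$, which proves \eqref{EqnNondeg}.
\end{proof}

\begin{lem}
\label{LemMinimal}
There is an absolute $c_3\in(0,1)$ such that the cone in Lemma \ref{LemExistence} is minimizing if $d\le c_3L$.
\end{lem}

\begin{proof}
Put $r_0:=|y|\tan\rho$ and $\delta:=r-r_0$. By \eqref{EqnNondeg}, $\Delta u=\gamma u^{\gamma-1}\chi_\Omega$ belongs to $L^2_{loc}$. Let $\varphi\in H^1(\R^d)$ have compact support, with $u+\varphi\ge0$. Writing $z:=\varphi/u$ in $\Omega$, we have
$$
\EGa(u+\varphi)-\EGa(u)=\frac12\int|\nabla\varphi|^2+\int_Z\varphi^\gamma+\int_\Omega u^\gamma\big[(1+z)^\gamma-1-\gamma z\big].
$$
By Taylor's formula, the bracket is at least $-C\eps\min\{z^2,|z|^{5/4}\}$ for $z\ge-1$. With \eqref{EqnNondeg}, the last integral is at least $-Cd\,\eps\int_\Omega\Psi(\delta,\varphi)$, where
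$$
\Psi(\delta,\varphi):=\min\{\delta^{-2}\varphi^2,\ \delta^{\frac{3\beta}4-2}|\varphi|^{5/4}\}.
$$
For small $c_3$, it therefore suffices to prove that
\begin{equation}
\label{EqnHardy}
\int_\Omega\Psi(\delta,\varphi)\le C^d\Big(\int|\nabla\varphi|^2+\int_Z\varphi^\gamma\Big).
\end{equation}
Hardy's inequality in $\R^{d-1}$ gives $\int\varphi^2/r^2\le4\int|\nabla\varphi|^2$. This takes care of the region $\{r\ge2r_0\}$.

In the remaining region, we fix $y$ and the direction of $x'$, and we view $\varphi$ as a function of $r$. Let $\varphi_0:=\varphi(r_0)\ge0$ and $\ell:=\varphi_0^{1/\beta}$. We have $\Psi(\delta,\varphi)\le4\delta^{-2}(\varphi-\varphi_0)^2+4\Psi(\delta,\varphi_0)$. By the one-dimensional Hardy inequality and a direct integration,
$$
\int_{r_0}^{2r_0}\Psi(\delta,\varphi)\,dr\le C\int_{r_0}^{2r_0}(\varphi')^2dr+C\ell^{2\beta-1}.
$$
If $\ell>0$, then $\ell^{2\beta-1}=\varphi_0^2/\ell=\ell\varphi_0^\gamma$, and we claim that
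$$
\ell^{2\beta-1}\le C\int_{r_0/2}^{r_0}(\varphi')^2+\varphi^\gamma+\varphi^2/r^2\,dr.
$$
Indeed, let $\ell':=\min\{\ell,r_0/2\}$. If $\varphi<\varphi_0/2$ somewhere in $(r_0-\ell',r_0)$, then the first term suffices. Otherwise, the second term suffices when $\ell'=\ell$, and the third when $\ell'=r_0/2$.

The weight $r^{d-2}$ varies by a factor of at most $4^d$ on $(r_0/2,2r_0)$. Integrating over $y$ and over all directions, we obtain \eqref{EqnHardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
For $d\le5$, we take the flat minimizing cone $u=c_\gamma[(x_1)_+]^\beta$. It satisfies $|u(e_1)-4u(e_1/2)|\ge c\eps$. So its distance from every $2$-homogeneous function is at least $c\eps$.

For $d\ge6$, let $n:=\min\{d,\lfloor c_3L\rfloor\}$. We take the minimizing cone in $\R^n$ given by Lemmas \ref{LemExistence} and \ref{LemMinimal}, and we extend it trivially to $\R^d$. The extension is still minimizing.

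Suppose that $|w-2P|\le\delta$ in $B_1$, where $P$ is a rotation of $P_k$. If $k=0$, then $\delta\ge1/2$, since $w$ is even. If $k\ge1$, we restrict $2P$ to $\R^n$ and average it over $O(n-1)$. This gives a form $A_1r^2+A_2y^2$, with $A_1,A_2\ge0$, which is still within $\delta$ of $w$. On the free boundary we find $A_1\sin^2\rho\le\delta$. On the equator, \eqref{EqnNondeg} gives $A_1\ge s/n-\delta$. Hence
$$
2\delta\ge\frac sn\sin^2\rho\ge\frac cn\,\eps^{\frac2{n-3}}\ge c\,\omega_d(\eps).
$$
Since $\omega_d(\eps)\ge\eps^{2/3}/6$, the error in \eqref{EqnUW} is negligible, and the same lower bound holds for $\|u-P\|_{L^\infty(B_1)}$.
\end{proof}

\end{document}
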